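\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\conn}[1]{\xleftrightarrow{#1}}

\begin{document}

\title{A short proof of decorrelation\\ for Gibbs particle processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Bene\v{s}, Hofer-Temmel, Last and Ve\v{c}e\v{r}a says that the
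correlation functions of a repulsive Gibbs particle process of finite range
factorize up to an exponentially small error when a dominating Poisson process
is subcritical. We derive it from the DLR-equations and the Harris--FKG
inequality by two short inductions. No coupling is constructed, and the
sharpness of the percolation transition is proved rather than quoted. The
original theorem tacitly requires that the percolation graph carries the
interaction. We show by example that this requirement cannot be dropped.
\end{abstract}

\section{Introduction}

Limit theorems for geometric functionals of Gibbs processes rest on the fast
decay of correlations~\cite{BYY,SY13}. For Gibbs processes of bounded particles
with finite range potentials of any order and Papangelou intensity at most one,
Bene\v{s}, Hofer-Temmel, Last and Ve\v{c}e\v{r}a~\cite[Theorem 3.4]{BHLV}
obtained exponential decay for all activities below the percolation threshold of
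the reference Poisson process. This is the main theorem of~\cite{BHLV}, from
which the results on $U$-statistics in that paper are deduced. Our purpose is
to give it a short proof.

The known argument uses disagreement percolation, which is due to van den Berg
and Maes~\cite{BM94} and was brought to the continuum in~\cite{HT,HTH}. One
orders the particle space, represents a finite Gibbs process as a dependent
thinning of a Poisson process, and runs two such thinnings recursively. The
verification that the resulting coupling has the right marginals was completed
by Last and Otto~\cite[Theorem 6.3]{LO}, using stopping sets. The disagreement
is then bounded by Ziesche's sharpness theorem for the Boolean
model~\cite{Ziesche}. Finally, \cite{BHLV} passes from events to moments, and
from moments to correlation functions by differentiation of measures. Later
work on uniqueness and mixing in the subcritical
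regime~\cite{Betsch,BL,HOS23,HOS26} also builds on this coupling. The recent
analytic approaches~\cite{GJMPPS,Jun} treat pair potentials under spectral
conditions.

We work instead with a ratio of partition functions. Its maximum over all
subsets of a given boundary condition is an increasing function of that
boundary condition, while the partition function is decreasing. The Harris--FKG
inequality therefore shows that the oscillation of the ratio grows on average
when a region is removed and a \emph{Poisson} sample of it is added to the
boundary condition. By induction, the oscillation is at most a Poisson
connection probability. An induction of the same shape shows that this
probability decays exponentially. The first induction follows the exploration
by layers of~\cite{HTH,LO}, but needs no thinning, ordering or stopping set.
The second is a condensed Poisson version of Vanneuville's proof of sharpness
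for Bernoulli percolation~\cite{Van}.

One point in the statement needs care. In~\cite{BHLV} percolation is defined
through intersections of particles, and the coupling is taken from~\cite{HTH},
where it is assumed that disconnected configurations do not interact. This
assumption holds in all examples of~\cite{BHLV}, but it is not listed among the
hypotheses there, and the theorem is false without it (Example~\ref{ex_WR}). We
prove the theorem for every percolation graph of finite range that carries the
interaction. The intersection graph gives the result of~\cite{BHLV} with its
original threshold and prefactor. Another graph covers all potentials admitted
in~\cite{BHLV}, with a threshold depending on their range.

Section~\ref{sec_prelim} describes the model and the standard facts we use.
Section~\ref{sec_main} contains the two inductions (Lemma~\ref{lem_perc} and
Proposition~\ref{prop_osc}), followed by uniqueness
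(Corollary~\ref{cor_limit}) and decorrelation (Theorem~\ref{thm_main}).

\section{Preliminaries}\label{sec_prelim}

\subsection{Particle processes}

A \emph{particle} is a non-empty compact set $K\subseteq\R^d$, and $z(K)$ is the
centre of its circumscribed ball. Fix $R>0$ and let $\BX$ be the space of
particles $K$ contained in the closed ball $B(z(K),R)$, with the Hausdorff
metric $d_H$. For $\Psi,\Gamma\subseteq\BX$ put
$d(\Psi,\Gamma):=\inf\{d_H(K,L)\mid K\in\Psi,\,L\in\Gamma\}$. Clearly
\begin{equation}\label{eq_centres}
 \|z(K)-z(L)\|\le d_H(K,L)+2R,\quad K,L\in\BX.
\end{equation}
A subset of $\BX$ is \emph{bounded} if it lies in one of the sets
$\Lambda_t:=\{K\in\BX\mid\|z(K)\|\le t\}$, $t>0$. Given a probability measure
$\BQ$ on $\{K\in\BX\mid z(K)=\mathbf 0\}$, let
\[
 \mu:=\iint\mathbf 1\{K+x\in\cdot\}\,\BQ(\dd K)\,\dd x.
\]
This measure is diffuse, translation invariant and finite on bounded sets.

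We identify simple counting measures with their supports. Thus a
\emph{configuration} is a set $\xi\subseteq\BX$ with finitely many particles in
each $\Lambda_t$, and a \emph{particle process} is a random configuration. We
write $|\xi|$ for the cardinality and $\xi_\Psi:=\xi\cap\Psi$. Monotonicity of
functions of configurations refers to inclusion.

Fix $\lambda>0$ and let $\Pi$ be a Poisson process with intensity measure
$\lambda\mu$. Its restrictions to disjoint Borel sets are independent. The
\emph{Harris--FKG inequality}~\cite[Theorem 20.4]{LP} states that
\[
 \BE[f(\Phi)g(\Phi)]\ge\BE[f(\Phi)]\,\BE[g(\Phi)]
\]
for every Poisson process $\Phi$ and all square integrable $f,g$ that are both
increasing or both decreasing. If one is increasing and the other decreasing,
the inequality is reversed.

\subsection{Admissible Gibbs particle processes}

Let $\varphi_n\colon\BX^n\to(-\infty,\infty]$, $n\ge2$, be measurable, symmetric
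and translation invariant potentials. For a set $\zeta=\{K_1,\dots,K_n\}$ of $n$
particles write $\varphi(\zeta):=\varphi_n(K_1,\dots,K_n)$, with
$\varphi(\zeta):=0$ if $n\le1$. We assume a \emph{finite range} $R_\varphi>0$,
meaning that $\varphi(\zeta)=0$ whenever the $d_H$-diameter of $\zeta$ exceeds
$R_\varphi$. For disjoint configurations $\xi,\chi$ with $\xi$ finite, the
\emph{Hamiltonian} is
\[
 H(\xi,\chi):=\sum_{\substack{\zeta\subseteq\xi\cup\chi\text{ finite}\\
 \zeta\cap\xi\ne\emptyset}}\varphi(\zeta).
\]
Only finitely many terms are non-zero. The \emph{Papangelou intensity} is
$\kappa(K,\chi):=e^{-H(\{K\},\chi)}$ for $K\notin\chi$, and zero for $K\in\chi$.

\begin{definition}
Suppose that $\kappa\le1$. A particle process $\Xi$ is an \emph{admissible Gibbs
process} with activity $\lambda$ if, for all measurable $f\ge0$,
\begin{equation}\label{eq_GNZ}
 \BE\sum_{K\in\Xi}f(K,\Xi\setminus\{K\})
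 =\lambda\int\BE[f(K,\Xi)\kappa(K,\Xi)]\,\mu(\dd K).
\end{equation}
\end{definition}

As in~\cite{BHLV}, we take such a process as given. It satisfies the
\emph{DLR-equations}~\cite{MWM,NZ}: conditionally on
$\Xi\setminus\Lambda_t=\chi$, the law of $\Xi_{\Lambda_t}$ has a density
proportional to $e^{-H(\cdot,\chi)}$ with respect to the law of
$\Pi_{\Lambda_t}$. In particular, $\Xi$ almost surely avoids any fixed finite
set. For distinct particles, the \emph{correlation functions} of~\cite{BHLV} are
\begin{equation}\label{eq_rho}
 \rho_p(K_1,\dots,K_p):=\lambda^p\,\BE\big[e^{-H(\{K_1,\dots,K_p\},\Xi)}\big].
\end{equation}
By iteration of~\eqref{eq_GNZ}, $\rho_p$ is a $\mu^p$-density of the factorial
moment measure $\alpha^{(p)}$ of $\Xi$.

The \emph{weight} of a finite configuration is $w(\xi):=e^{-H(\xi,\emptyset)}$.
We have $w(\emptyset)=1$ and
\begin{equation}\label{eq_wH}
 w(\xi\cup\chi)=e^{-H(\xi,\chi)}w(\chi)\quad\text{for disjoint finite }\xi,\chi.
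\end{equation}
Hence $\kappa\le1$ makes $w$ decreasing. For a bounded Borel set $\Psi$ and a
finite configuration $\chi$, define the \emph{partition function}
\[
 Z_\Psi(\chi):=\BE[w(\chi\cup\Pi_\Psi)].
\]
Here $\chi$ may meet $\Psi$, and its own energy is included. The function
$Z_\Psi$ is decreasing. Since
$e^{-\lambda\mu(\Psi)}w(\chi)\le Z_\Psi(\chi)\le w(\chi)$, it vanishes exactly
where $w$ does.

\begin{definition}\label{def_rel}
A reflexive, symmetric, measurable and translation invariant relation $\sim$ on
$\BX$ is \emph{compatible} with the potentials if
\begin{itemize}
\item[(i)] there is $r>0$ such that $K\sim L$ implies $d_H(K,L)\le r$;
\item[(ii)] $\varphi(\zeta)=0$ whenever the graph $(\zeta,\sim)$ is disconnected.
\end{itemize}
\end{definition}

We write $\xi\sim\chi$ if $K\sim L$ for some $K\in\xi$ and $L\in\chi$. By (ii),
finite configurations satisfy
\begin{equation}\label{eq_factor}
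 w(\xi\cup\chi)=w(\xi)w(\chi)\quad\text{if }\xi\not\sim\chi.
\end{equation}

\begin{example}\label{ex_rel}
(a) The relation used in~\cite{BHLV} is $K\cap L\ne\emptyset$. It satisfies (i)
with $r=2R$, and (ii) is then the locality condition (Loc) of~\cite{HTH},
expressed in terms of potentials. It holds for hard spheres, for the pair
potentials $U(K\cap L)$ with $U(\emptyset)=0$, and for the facet processes
of~\cite{BHLV}. Indeed, these potentials vanish unless their arguments have a
common point.

(b) The relation $d_H(K,L)\le R_\varphi$ is compatible for every admissible Gibbs
process.
\end{example}

\section{Boundary conditions and moment decorrelation}\label{sec_main}

Let $\Xi$ be an admissible Gibbs process and $\sim$ a compatible relation.

\subsection{Percolation}

For configurations $\eta,\gamma,\xi$ we write $\eta\conn{\xi}\gamma$ if there is
a chain $K_0\sim K_1\sim\dots\sim K_{m+1}$ with $m\ge0$, $K_0\in\eta$,
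$K_1,\dots,K_m\in\xi$ and $K_{m+1}\in\gamma$. The \emph{critical intensity}
$\lambda_c$ is the supremum of all $t\ge0$ such that the $\sim$-graph on a
Poisson process with intensity measure $t\mu$ almost surely has only finite
components. For the intersection relation it is the threshold
$\lambda_c(d,\BQ)$ of~\cite{BHLV}.

\begin{lemma}\label{lem_perc}
Let $\lambda<\lambda_c$. There are $c_1,c_2\in(0,\infty)$, depending only on
$\lambda$, $\BQ$ and $\sim$, such that all finite non-empty configurations
$\gamma,\eta$ satisfy
\[
 \BP\big(\eta\conn{\Pi}\gamma\big)
 \le\min(|\gamma|,|\eta|)\,c_1\exp(-c_2d(\gamma,\eta)).
\]
\end{lemma}

\begin{proof}
Let $N(\eta,\xi)$ be the number of $K\in\xi$ with $\eta\conn{\xi}\{K\}$. It is
increasing in both arguments and subadditive in the first. Choose
$\lambda'>\lambda$ such that a Poisson process $\Pi'$ with intensity measure
$\lambda'\mu$ almost surely has only finite components. For every $K$ with
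$z(K)=\mathbf 0$, the number $N(\{K\},\Pi')$ is at most the total size of the
components of $\Pi'$ that meet $\Lambda_{r+2R}$, which is almost surely finite.
By stationarity and dominated convergence we can therefore fix $s\in(0,1)$ with
\begin{equation}\label{eq_s}
 s\,\BE\big[s^{N(\{K\},\Pi')}\big]\ge\lambda/\lambda',\quad K\in\BX.
\end{equation}
We claim that, for all integers $n$, Borel sets $\Psi\subseteq\BX$ and finite
$\eta$,
\begin{equation}\label{eq_tail}
 \BP\big(N(\eta,\Pi_\Psi)\ge n\big)\,\BE\big[s^{N(\eta,\Pi'_\Psi)}\big]\le s^n.
\end{equation}

This is trivial for $n\le0$. Let $n\ge1$ and assume the claim for all smaller
integers. Split $\Psi$ into the bounded set
$\Gamma:=\{K\in\Psi\mid\{K\}\sim\eta\}$ and $\Upsilon:=\Psi\setminus\Gamma$.
Cutting chains at their last particle in $\Gamma$ shows that
$N(\eta,\xi_\Psi)=|\xi_\Gamma|+N(\xi_\Gamma,\xi_\Upsilon)$. By independence, the
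left-hand side of~\eqref{eq_tail} equals
$\BE[F(\Pi_\Gamma)]\,\BE[G(\Pi'_\Gamma)]$, where
\[
 F(\zeta):=\BP\big(N(\zeta,\Pi_\Upsilon)\ge n-|\zeta|\big),\qquad
 G(\zeta):=s^{|\zeta|}\,\BE\big[s^{N(\zeta,\Pi'_\Upsilon)}\big].
\]
We have $F(\zeta)G(\zeta)\le s^n$, by the induction hypothesis if
$\zeta\ne\emptyset$ and because $F(\emptyset)=0$ otherwise.

The law of $\Pi'_\Gamma$ has the square integrable density
$D(\zeta):=e^{(\lambda-\lambda')\mu(\Gamma)}(\lambda'/\lambda)^{|\zeta|}$ with
respect to the law of $\Pi_\Gamma$. For $K\notin\zeta$, subadditivity,
Harris--FKG and~\eqref{eq_s} give
\[
 G(\zeta\cup\{K\})
 \ge s^{|\zeta|+1}\,\BE\big[s^{N(\zeta,\Pi'_\Upsilon)}s^{N(\{K\},\Pi')}\big]
 \ge(\lambda/\lambda')\,G(\zeta).
\]
So the product $DG$ is increasing. As $F$ is increasing too, Harris--FKG yields
\[
 \BE[F(\Pi_\Gamma)]\,\BE[G(\Pi'_\Gamma)]
 =\BE[F(\Pi_\Gamma)]\,\BE[(DG)(\Pi_\Gamma)]
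 \le\BE[(DFG)(\Pi_\Gamma)]\le s^n.
\]
This proves~\eqref{eq_tail}.

By~\eqref{eq_s} and~\eqref{eq_tail},
$\BP(N(\{K\},\Pi)\ge n)\le(\lambda'/\lambda)s^{n+1}$. If $\eta\conn{\Pi}\gamma$,
then a shortest chain has $N(\{K_0\},\Pi)\ge m$ and $(m+1)r\ge d(\gamma,\eta)$.
A union bound over $K_0\in\eta$ gives
\[
 \BP\big(\eta\conn{\Pi}\gamma\big)\le|\eta|\,(\lambda'/\lambda)\,s^{d(\gamma,\eta)/r},
\]
and the roles of $\eta$ and $\gamma$ can be exchanged.
\end{proof}

\begin{remark}
For the intersection relation, the lemma also follows from~\cite{Ziesche}. The
choice~\eqref{eq_s}, the form of~\eqref{eq_tail} and the use of Harris--FKG to
bound the cost of one more particle are modelled on~\cite[Theorem 2]{Van}, where
$1-s$ is the density of a ghost field. Higgs~\cite{Higgs} extended that method
to the random connection model. The induction above replaces its exploration
and stochastic comparison.
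\end{remark}

\subsection{The influence of boundary conditions}

Fix a finite configuration $\gamma$. For a bounded Borel set $\Psi$ and a finite
$\chi$ with $w(\chi)>0$, let
\[
 u_\Psi(\chi):=\frac{Z_\Psi(\gamma\cup\chi)}{Z_\Psi(\chi)}\in[0,1].
\]
For finite $\eta$, let $u^+_\Psi(\eta)$ and $u^-_\Psi(\eta)$ be the maximum and
the minimum of $u_\Psi(\chi)$ over all $\chi\subseteq\eta$ with $w(\chi)>0$.
There are finitely many such $\chi$, and $\emptyset$ is one of them. Both
functions are measurable, $u^+_\Psi$ is increasing and $u^-_\Psi$ is decreasing.
We study the \emph{oscillation}
\[
 \Delta_\Psi(\eta):=u^+_\Psi(\eta)-u^-_\Psi(\eta)\in[0,1].
\]

\begin{lemma}\label{lem_step}
If $\Psi$ is the disjoint union of Borel sets $\Gamma$ and $\Upsilon$, then
\[
 \Delta_\Psi(\eta)\le\BE[\Delta_\Upsilon(\eta\cup\Pi_\Gamma)].
\]
\end{lemma}

\begin{proof}
Let $\chi\subseteq\eta$ with $w(\chi)>0$. We use in turn independence, the
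definition of $u^+_\Upsilon$, and Harris--FKG for the increasing function
$u^+_\Upsilon$ and the decreasing function $Z_\Upsilon$:
\begin{align*}
 Z_\Psi(\gamma\cup\chi)
 =\BE[Z_\Upsilon(\gamma\cup\chi\cup\Pi_\Gamma)]
 &\le\BE[u^+_\Upsilon(\eta\cup\Pi_\Gamma)\,Z_\Upsilon(\chi\cup\Pi_\Gamma)]\\
 &\le\BE[u^+_\Upsilon(\eta\cup\Pi_\Gamma)]\,Z_\Psi(\chi).
\end{align*}
(Where $w(\chi\cup\Pi_\Gamma)=0$, both integrands in the first line vanish.)
Hence $u^+_\Psi(\eta)\le\BE[u^+_\Upsilon(\eta\cup\Pi_\Gamma)]$. With the
decreasing function $u^-_\Upsilon$ in place of $u^+_\Upsilon$, both inequalities
are reversed, so $u^-_\Psi(\eta)\ge\BE[u^-_\Upsilon(\eta\cup\Pi_\Gamma)]$.
Subtracting gives the assertion.
\end{proof}

The next result takes the place of the disagreement coupling. It holds at every
activity.

\begin{proposition}\label{prop_osc}
For all bounded Borel sets $\Psi$ and finite configurations $\eta$,
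\[
 \Delta_\Psi(\eta)\le\BP\big(\eta\conn{\Pi_\Psi}\gamma\big).
\]
\end{proposition}

\begin{proof}
Since $\Pi_\Psi$ is almost surely finite, it suffices to show, for all $n\ge0$,
$\Psi$ and $\eta$, that
\begin{equation}\label{eq_ind}
 \Delta_\Psi(\eta)\le\BP\big(\eta\conn{\Pi_\Psi}\gamma\text{ or }|\Pi_\Psi|\ge n\big).
\end{equation}
The right-hand side equals one if $n=0$ or $\eta\sim\gamma$. So let $n\ge1$ and
$\eta\not\sim\gamma$, and assume the claim for $n-1$. Put
$\Gamma:=\{K\in\Psi\mid\{K\}\sim\eta\}$ and $\Upsilon:=\Psi\setminus\Gamma$. By
Lemma~\ref{lem_step} and independence, \eqref{eq_ind} follows once we know that,
for every finite $\zeta\subseteq\Gamma$,
\[
 \Delta_\Upsilon(\eta\cup\zeta)
 \le\BP\big(\eta\conn{\zeta\cup\Pi_\Upsilon}\gamma
 \text{ or }|\zeta|+|\Pi_\Upsilon|\ge n\big).
\]
If $\zeta\ne\emptyset$, this follows from the induction hypothesis for $\Upsilon$
and $\eta\cup\zeta$, because every particle of $\zeta$ has a neighbour in $\eta$.
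If $\zeta=\emptyset$, the left-hand side is zero. Indeed, every
$\chi\subseteq\eta$ satisfies $\chi\not\sim\gamma\cup\Pi_\Upsilon$.
By~\eqref{eq_factor} the factor $w(\chi)$ cancels in $u_\Upsilon(\chi)$, leaving
$u_\Upsilon(\chi)=u_\Upsilon(\emptyset)$.
\end{proof}

\begin{corollary}\label{cor_limit}
Let $\lambda<\lambda_c$ and let $\gamma=\{K_1,\dots,K_p\}$ consist of $p$ distinct
particles. Then
\begin{equation}\label{eq_limit}
 \rho_p(K_1,\dots,K_p)
 =\lambda^p\lim_{t\to\infty}\frac{Z_{\Lambda_t}(\gamma)}{Z_{\Lambda_t}(\emptyset)}.
\end{equation}
In particular, the law of $\Xi$ is unique.
\end{corollary}

\begin{proof}
Take $t$ so large that $\Psi:=\Lambda_t$ contains $\gamma$. Put
$\Psi':=\Lambda_{t+2R+R_\varphi}$ and $\eta:=\Xi_{\Psi'\setminus\Psi}$. The
DLR-equation in $\Psi'$ shows that $w(\eta)>0$ almost surely.
By~\eqref{eq_centres}, every $\zeta$ that meets $\Psi$ and has
$\varphi(\zeta)\ne0$ lies in $\Psi'$. Hence
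$H(\gamma,\Xi)=H(\gamma,\Xi_\Psi\cup\eta)$, and the density in the DLR-equation
for $\Psi$ is $w(\cdot\cup\eta)/Z_\Psi(\eta)$. By~\eqref{eq_wH},
\[
 \BE\big[e^{-H(\gamma,\Xi)}\bigm|\Xi\setminus\Psi\big]=u_\Psi(\eta).
\]
For each value of $\eta$, Proposition~\ref{prop_osc} and Lemma~\ref{lem_perc}
give
\[
 |u_\Psi(\eta)-u_\Psi(\emptyset)|\le\Delta_\Psi(\eta)
 \le p\,c_1\exp(-c_2d(\gamma,\BX\setminus\Lambda_t)).
\]
Taking expectations and letting $t\to\infty$ proves~\eqref{eq_limit}. Uniqueness
follows because correlation functions with $\rho_p\le\lambda^p$ determine the
law~\cite[Proposition 4.12]{LP}.
\end{proof}

\subsection{Decorrelation of moments}

We now obtain~\cite[Theorem 3.4]{BHLV}, which is the case of
Example~\ref{ex_rel}(a). The bound holds for all distinct particles, and thus
$\alpha^{(p+q)}$-almost everywhere, as stated there.

\begin{theorem}\label{thm_main}
Let $\Xi$ be an admissible Gibbs process, let $\sim$ be a compatible relation and
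let $\lambda<\lambda_c$. There are $c_1,c_2\in(0,\infty)$, depending only on
$\lambda$, $\BQ$ and $\sim$, with the following property. For all $p,q\in\NN$ and
all distinct $K_1,\dots,K_{p+q}\in\BX$, with $\gamma:=\{K_1,\dots,K_p\}$ and
$\eta:=\{K_{p+1},\dots,K_{p+q}\}$,
\begin{multline}\label{eq_main}
 |\rho_{p+q}(K_1,\dots,K_{p+q})-\rho_p(K_1,\dots,K_p)\,\rho_q(K_{p+1},\dots,K_{p+q})|\\
 \le\lambda^{p+q}\,\BP\big(\eta\conn{\Pi}\gamma\big)
 \le\lambda^{p+q}\min(p,q)\,c_1\exp(-c_2d(\gamma,\eta)).
\end{multline}
\end{theorem}

\begin{proof}
Let $\Psi:=\Lambda_t$. If $w(\eta)>0$, then Proposition~\ref{prop_osc} gives
\[
 \left|\frac{Z_\Psi(\gamma\cup\eta)}{Z_\Psi(\emptyset)}
 -\frac{Z_\Psi(\gamma)}{Z_\Psi(\emptyset)}\frac{Z_\Psi(\eta)}{Z_\Psi(\emptyset)}\right|
 =\frac{Z_\Psi(\eta)}{Z_\Psi(\emptyset)}\,|u_\Psi(\eta)-u_\Psi(\emptyset)|
 \le\BP\big(\eta\conn{\Pi}\gamma\big).
\]
If $w(\eta)=0$, the left-hand side vanishes. Letting $t\to\infty$ and
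using~\eqref{eq_limit} proves the first inequality. The second is
Lemma~\ref{lem_perc}.
\end{proof}

\begin{remark}\label{rem_bound}
Let $v_d$ be the volume of the unit ball. If $K\sim L$ implies
$\|z(K)-z(L)\|\le\ell$, then the usual branching bound~\cite{Penrose} gives
$\lambda_c\ge1/(v_d\ell^d)$. For the intersection relation we can take
$\ell=2R$, which is the explicit condition of~\cite{BHLV}. For an arbitrary
admissible process, Example~\ref{ex_rel}(b) allows $\ell=R_\varphi+2R$.
\end{remark}

It remains to show that the intersection threshold $\lambda_c(d,\BQ)$ cannot be
used for potentials that violate Definition~\ref{def_rel}(ii).

\begin{example}\label{ex_WR}
Let $d\ge2$. The Widom--Rowlinson model has points of two types, each with
activity $\lambda/2$, and forbids points of different types within distance one.
For large $\lambda$ it has a stationary Gibbs law under which the two types have
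different intensities $a\ne b$; see~\cite{CCK,GH,Ruelle}. Fix such a $\lambda$,
and then choose $R$ with $\lambda v_d(2R)^d<1$.

Represent the types by balls of radii $R$ and $R/2$, and let $\BQ$ give mass
$1/2$ to each. Let $\varphi_2(K,L):=\infty$ if $K,L$ are balls of different types
with $\|z(K)-z(L)\|\le1$, and let the potentials vanish otherwise. They have
finite range and $\kappa\le1$. Moreover $\lambda<\lambda_c(d,\BQ)$ by
Remark~\ref{rem_bound}.

Let the law of $\Xi$ be the equal mixture of the above Gibbs law and its image
under the exchange of types. As~\eqref{eq_GNZ} is linear in the law, $\Xi$ is a
stationary admissible Gibbs process. Let $\Psi_n$ be the set of balls of radius
$R$ centred in a given cube of volume $n$, and $Y_n:=|\Xi_{\Psi_n}|$.
Conditioning on the component of the mixture gives
$\operatorname{var}Y_n\ge(a-b)^2n^2/4$. On the other hand,
\[
 \operatorname{var}Y_n=\BE Y_n+
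 \int_{\Psi_n^2}\big(\rho_2(K,L)-\rho_1(K)\rho_1(L)\big)\,\mu^2(\dd(K,L)).
\]
The integrand is non-positive where $\rho_2=0$. So if the exponential bound
in~\eqref{eq_main} held $\alpha^{(2)}$-almost everywhere for $p=q=1$, we would
have $\operatorname{var}Y_n=O(n)$, a contradiction.
\end{example}

\section{Concluding remarks}

Lemma~\ref{lem_step} combines two familiar devices. One is the comparison of a
repulsive Gibbs process with a Poisson process~\cite{GK}, which here reduces to
one application of Harris--FKG. The other is to restore monotonicity by taking
maxima and minima over subconfigurations, as in dominated perfect
simulation~\cite{KM}. Proposition~\ref{prop_osc} uses only that $w$ is
decreasing and satisfies~\eqref{eq_factor}, and makes no use of the geometry
of $\BX$.

The argument does not produce a joint construction of two Gibbs processes, which
the approximation results of~\cite{HOS23,LO} rely on. No such construction is
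needed for the limit theorems in~\cite[Section 4]{BHLV}, where subcriticality
enters only through the decorrelation bound.

\begin{thebibliography}{99}

\bibitem{BHLV}
Bene\v{s}, V., Hofer-Temmel, C., Last, G., Ve\v{c}e\v{r}a, J. (2020).
Decorrelation of a class of Gibbs particle processes and asymptotic properties of
$U$-statistics. {\em J. Appl. Probab.} {\bf 57}, 928--955.
Numbering as in arXiv:1903.06553.

\bibitem{BM94}
van den Berg, J., Maes, C. (1994).
Disagreement percolation in the study of Markov fields.
{\em Ann. Probab.} {\bf 22}, 749--763.

\bibitem{Betsch}
Betsch, S. (2022).
Structural properties of Gibbsian point processes in abstract spaces.
arXiv:2201.11415.

\bibitem{BL}
Betsch, S., Last, G. (2021).
On the uniqueness of Gibbs distributions with a non-negative and subcritical pair
potential. arXiv:2108.06303.

\bibitem{BYY}
B{\l}aszczyszyn, B., Yogeshwaran, D., Yukich, J.E. (2019).
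Limit theory for geometric statistics of point processes having fast decay of
correlations. {\em Ann. Probab.} {\bf 47}, 835--895.

\bibitem{CCK}
Chayes, J.T., Chayes, L., Koteck\'y, R. (1995).
The analysis of the Widom--Rowlinson model by stochastic geometric methods.
{\em Comm. Math. Phys.} {\bf 172}, 551--569.

\bibitem{GH}
Georgii, H.-O., H\"aggstr\"om, O. (1996).
Phase transition in continuum Potts models.
{\em Comm. Math. Phys.} {\bf 181}, 507--528.

\bibitem{GK}
Georgii, H.-O., K\"uneth, T. (1997).
Stochastic comparison of point random fields.
{\em J. Appl. Probab.} {\bf 34}, 868--881.

\bibitem{GJMPPS}
G\"obel, A., Jenssen, M., Michelen, M., Pappik, M., Perkins, W., Schiller, L. (2026).
Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps.
arXiv:2606.28009.

\bibitem{Higgs}
Higgs, F. (2025).
Exponential decay for the random connection model using asymptotic transitivity.
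arXiv:2509.02310.

\bibitem{HOS23}
Hirsch, C., Otto, M., Svane, A.M. (2023).
Normal approximation for Gibbs processes via disagreement couplings.
arXiv:2309.00394.

\bibitem{HOS26}
Hirsch, C., Otto, M., Svane, A.M. (2026).
Normal and Poisson approximation for Gibbs point processes with pair potentials.
arXiv:2601.18695.

\bibitem{HT}
Hofer-Temmel, C. (2015).
Disagreement percolation for the hard-sphere model. arXiv:1507.02521.

\bibitem{HTH}
Hofer-Temmel, C., Houdebert, P. (2019).
Disagreement percolation for Gibbs ball models.
{\em Stochastic Process. Appl.} {\bf 129}, 3922--3940.

\bibitem{Jun}
Jun, C.Y. (2026).
Witten Laplacian method for Gibbs point processes: exponential decay of
correlations. arXiv:2612.28431.

\bibitem{KM}
Kendall, W.S., M{\o}ller, J. (2000).
Perfect simulation using dominating processes on ordered spaces, with application
to locally stable point processes. {\em Adv. Appl. Probab.} {\bf 32}, 844--865.

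\bibitem{LO}
Last, G., Otto, M. (2021).
Disagreement coupling of Gibbs processes with an application to Poisson
approximation. arXiv:2104.00737.

\bibitem{LP}
Last, G., Penrose, M. (2017).
{\em Lectures on the Poisson Process.} Cambridge University Press, Cambridge.

\bibitem{MWM}
Matthes, K., Warmuth, W., Mecke, J. (1979).
Bemerkungen zu einer Arbeit von Nguyen Xuan Xanh und Hans Zessin.
{\em Math. Nachr.} {\bf 88}, 117--127.

\bibitem{NZ}
Nguyen, X.X., Zessin, H. (1979).
Integral and differential characterizations of the Gibbs process.
{\em Math. Nachr.} {\bf 88}, 105--115.

\bibitem{Penrose}
Penrose, M. (1996).
Continuum percolation and Euclidean minimal spanning trees in high dimensions.
{\em Ann. Appl. Probab.} {\bf 6}, 528--544.

\bibitem{Ruelle}
Ruelle, D. (1971).
Existence of a phase transition in a continuous classical system.
{\em Phys. Rev. Lett.} {\bf 27}, 1040--1041.

\bibitem{SY13}
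Schreiber, T., Yukich, J.E. (2013).
Limit theorems for geometric functionals of Gibbs point processes.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 49}, 1158--1182.

\bibitem{Van}
Vanneuville, H. (2023).
Exponential decay of the volume for Bernoulli percolation: a proof via stochastic
comparison. arXiv:2304.12110.

\bibitem{Ziesche}
Ziesche, S. (2018).
Sharpness of the phase transition and lower bounds for the critical intensity in
continuum percolation on $\R^d$.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 54}, 866--878.

\end{thebibliography}
\end{document}
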